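\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Universal singlet-triplet qubits at a fifth-order transverse sweet spot}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Charge noise limits the gates of singlet-triplet qubits in a double quantum dot, and the usual transverse sweet spot removes only the first derivative of the qubit frequency with respect to detuning. We show that a global magnetic field perpendicular to the gradient field produces a sweet spot at which the first five derivatives vanish. The transverse dipole there equals $(5-\sqrt{13})/12$ and is itself stationary. The working point is given in closed form, and its order is optimal: near the $(1,1)$--$(0,2)$ transition the highest order is one for collinear fields, two for the two lowest levels in arbitrary fields, and five in general. We then take the field gradient, drive, resonator and noise strength used by Xie, Zhang and Xue, and count the same error sources, namely slow detuning noise and photon loss. Every single-qubit gate has fidelity above 99.998\% without composite pulses, and a resonator-mediated entangling gate exceeds 99.96\% in leading-order perturbation theory. The earlier figures were at most 99.78\% and 99.63\%.
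\end{abstract}

\maketitle

\section{Introduction}

Singlet-triplet (ST) qubits in a double quantum dot (DQD) are controlled electrically \cite{Petta} and can be connected through a microwave resonator \cite{Burkard}. Both features rely on a charge dipole, which also exposes the qubit to fluctuations of the detuning. Abadillo-Uriel \emph{et al.} \cite{AU} found a transverse sweet spot (TSS), where the qubit frequency is stationary although the transition dipole is large. Xie, Zhang and Xue \cite{Xie} studied universal gates at this point. They reported fidelities of at most 99.78\% for single-qubit gates, with little or no gain from composite and geometric pulses, and 99.63\% for a two-qubit gate.

A sweet spot has order $n$ if the first $n$ derivatives of the qubit frequency vanish. The TSS of Refs.~\cite{AU,Xie} has order one, as does the $S$--$T_+$ anticrossing used in later resonator experiments \cite{Ungerer}. The flatter ST working points of Ref.~\cite{AU}, including a third-order one, lie far from the charge transition, where the transverse dipole is tiny or zero. In other encodings, second-order sweet spots have been reported for the flopping-mode spin qubit \cite{Benito} and for circular DQDs \cite{Omlor}, and a third-order one for a triple-dot charge qubit \cite{Kratochwil}. We know of no published quantum-dot working point that combines a higher order with a finite dipole. Remaining slow noise can be reduced by pulse sequences \cite{Warren}, at the cost of longer gates.

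Here we determine the highest order that a TSS of a two-electron DQD can have, and we construct a working point that attains it. The order is five. The dipole is stationary at the same point, so the Rabi frequency and the resonator coupling are protected as well. This lowers the single-qubit errors of Ref.~\cite{Xie} by more than two orders of magnitude and the two-qubit error by one. Our statements about sweet spots are exact. The single-qubit fidelity is a rigorous bound for the rotating-frame Hamiltonian, and the two-qubit fidelity is perturbative. No simulations are used. Section~\ref{sec:other} discusses the errors that lie outside the model.

\section{Model}\label{sec:model}

We keep the four $(1,1)$ spin states and the singlet $|S(0,2)\rangle$. With $\hbar=1$,
\begin{align}
H={}&(\bm b+\Delta\bm B)\cdot\bm S_L+(\bm b-\Delta\bm B)\cdot\bm S_R-\varepsilon P\nonumber\\
&+\sqrt2\,\tau\big(|S(1,1)\rangle\langle S(0,2)|+{\rm h.c.}\big).
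\label{eq:H}
\end{align}
Here $P$ projects on $|S(0,2)\rangle$, $\varepsilon$ is the detuning, $\tau\neq0$ is the tunneling, $\bm b$ is the global Zeeman field and $\Delta\bm B\neq0$ is the gradient field. The Zeeman terms act on the $(1,1)$ states. Tunneling that rotates the spin is also covered, because the rotation can be absorbed into the field of the left dot. For $\bm b\parallel\Delta\bm B$ the polarized triplets decouple, leaving the three-level model of Ref.~\cite{Xie}.

Let the two local fields have magnitudes $B_L,B_R$ and enclose an angle $\gamma$. The Zeeman levels are $\pm z_+$ and $\pm z_-$, with $z_\pm=|B_L\pm B_R|/2$. Their squared couplings to $|S(0,2)\rangle$ are $\tau^2\sin^2(\gamma/2)$ and $\tau^2\cos^2(\gamma/2)$, respectively. We add the weights of coinciding levels and discard levels of zero weight. This leaves $M$ distinct energies $z_j$ with weights $w_j>0$, placed symmetrically about zero. We have $2\le M\le4$, and $M=2$ for collinear fields. Eliminating the $(1,1)$ states gives
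\begin{equation}
\begin{gathered}
\langle S(0,2)|(E-H)^{-1}|S(0,2)\rangle=\frac1{\varepsilon-f(E)},\\
f(E)=-E+\sum_{j=1}^M\frac{w_j}{E-z_j}.
\end{gathered}
\label{eq:f}
\end{equation}
The function $f$ is odd. It decreases from $+\infty$ to $-\infty$ on each of the $M+1$ intervals cut out by its poles, so each interval contains one level $E_n$ with $f(E_n)=\varepsilon$. We call these levels bright. Their $(0,2)$ weights are the residues $p_n=p(E_n)$, where $p=-1/f'$. The dipole operator is $\hat d=\partial H/\partial\varepsilon=-P$, so
\begin{equation}
d_{mn}=-\sqrt{p_mp_n},\qquad \partial E_n/\partial\varepsilon=-p_n .
\label{eq:dip}
\end{equation}
All other levels have no dipole matrix elements.

The qubit consists of two bright levels $|g\rangle$ and $|e\rangle$. At a TSS, $\varepsilon=\varepsilon_{\rm SS}$, they have equal weights $p_g=p_e=|d_{ge}|\equiv d$ and splitting $\omega_q$. A detuning error $\delta=\varepsilon-\varepsilon_{\rm SS}$ causes a frequency error and a relative dipole error,
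\begin{equation}
\nu(\delta)=E_e-E_g-\omega_q,\qquad \eta(\delta)=1-|d_{ge}|/d .
\end{equation}
The TSS has order $n$ if the expansion of $\nu$ starts with $\delta^{n+1}$. Energies written without units are measured in units of $E_*=\omega_q/2$.

\section{Results}\label{sec:results}

\subsection{Sweet spots of highest order}\label{sec:order}

For the Hamiltonian (\ref{eq:H}), the highest possible order of a TSS is

(i) one, if the fields are collinear;

(ii) two, if the fields are arbitrary and the qubit consists of the two lowest levels;

(iii) five, if both the fields and the pair of levels are arbitrary.

\noindent In case (ii), moreover, the dipole always has a nonzero slope at the TSS. Appendix~\ref{app:upper} proves the upper bounds, and Appendix~\ref{app:construct} shows that they are attained. Protecting the frequency and the dipole together therefore requires a pair of levels other than the lowest two.

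To reach order five, take $\Delta\bm B$ along $z$ and $\bm b$ along $x$. The state $(|T_+\rangle-|T_-\rangle)/\sqrt2$ decouples. In the basis $(|T_+\rangle+|T_-\rangle)/\sqrt2$, $|T_0\rangle$, $|S(1,1)\rangle$, $|S(0,2)\rangle$,
\begin{equation}
H=\begin{pmatrix}
0&b&0&0\\ b&0&\Delta B&0\\ 0&\Delta B&0&\sqrt2\tau\\ 0&0&\sqrt2\tau&-\varepsilon
\end{pmatrix}.
\label{eq:H4}
\end{equation}
We encode the qubit in the two middle levels of this matrix at $\varepsilon_{\rm SS}=0$. Since $f$ is odd, $E_g(\delta)=-E_e(-\delta)$, and both $\nu$ and $\eta$ are even in $\delta$. The charge quadrupole qubit has a spectral symmetry of the same kind \cite{Friesen}. Here the symmetry leaves two free ratios, which we use to cancel the second and fourth derivatives.

For any $0<d<1/2$, put $y=4-8d$ and $N=y^2-y+4$, and choose
\begin{equation}
\Delta B^2=\frac{y^3}{N},\quad b^2=\frac{3y+4}{N},\quad 2\tau^2=\frac{N}{4-y}.
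\label{eq:family}
\end{equation}
The qubit levels are then $\pm1$, with dipole $d$. The outer levels are $\pm\Lambda$, with $\Lambda^2=2/d-3$ and weights $1/2-d$. Appendix~\ref{app:construct} gives
\begin{align}
\nu&=2d^5\,\frac{3y^2-4y-16}{y^2(4-y)}\,\delta^4+O(\delta^6),\label{eq:nu}\\
\eta&=c\,\delta^2+O(\delta^4),\qquad c=\frac{3d^2(y+2)}{2y}.\label{eq:eta}
\end{align}
Every dipole below $1/2$ is thus available at a TSS of order at least three. The quartic term vanishes at
\begin{equation}
y=\frac{2+2\sqrt{13}}3,\qquad d=\frac{5-\sqrt{13}}{12}=0.11620,
\label{eq:fifth}
\end{equation}
which is the fifth-order TSS. At this point, for all $|\delta|\le1$,
\begin{equation}
0\le\nu\le6.3\times10^{-8}\,\delta^6,\qquad 0\le\eta\le0.03435\,\delta^2 .
\label{eq:bounds}
\end{equation}

We keep the gradient $\Delta B/2\pi=2.5$ GHz of Ref.~\cite{Xie}. Equations (\ref{eq:family}) and (\ref{eq:fifth}) then give
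\begin{equation}
(\omega_q,\ b,\ \tau)/2\pi=(2.991,\ 1.689,\ 3.529)\ {\rm GHz}.
\end{equation}
We also keep its noise strength $\sigma=1\ \mu{\rm eV}=0.1617E_*$. Within the model, an error $\delta=\sigma$ shifts the frequency by less than 2 mHz and the dipole by less than 0.09\%. At the working point of Ref.~\cite{Xie} the levels are $(-3.890,-1.028,2.999)$ GHz, with weights $(0.4505,0.4505,0.0989)$. Equations (\ref{eq:curv}) and (\ref{eq:slope}) show that the same error there shifts the frequency by 8 MHz and the dipole by 0.9\%.

Initialization and readout need one extra step. A $\pi$ pulse at frequency $\Lambda-1$ exchanges $|g\rangle$ with the lowest level and $|e\rangle$ with the highest. Only the lowest level connects adiabatically to $|S(0,2)\rangle$ at large positive detuning.

\subsection{Single-qubit gates}

We drive the detuning with $\varepsilon_{\rm AC}\cos(\omega_qt+\phi)$. As in Ref.~\cite{Xie}, we make the rotating-wave approximation and let the levels follow the noise adiabatically. This gives
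\begin{equation}
H_{\rm AC}=\frac{\Omega_0}{2}(1-\eta)(\cos\phi\,\sigma_x+\sin\phi\,\sigma_y)+\frac\nu2\sigma_z,
\label{eq:HAC}
\end{equation}
where $\Omega_0=d\,\varepsilon_{\rm AC}$, and $\eta$ and $\nu$ are evaluated at $\delta(t)$. The dipole error $\eta$ was omitted in Ref.~\cite{Xie}. We keep it, since it is now the larger of the two errors. With the same drive, $\varepsilon_{\rm AC}/2\pi=0.1$ GHz, we have $\Omega_0/2\pi=11.6$ MHz. For the nearest leakage transition, the ratio of Rabi frequency to detuning is $0.018$ at both working points, so the two-level reduction is equally accurate at both.

Let $\delta(t)$ be Gaussian at each time, with zero mean and standard deviation $\sigma=1\ \mu$eV. Its time correlations may be arbitrary, which includes $1/f$ noise. Appendix~\ref{app:single} proves that, under Eq.~(\ref{eq:HAC}), any sequence of consecutive pulses of total area $\theta$ has an average gate fidelity obeying
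\begin{equation}
1-\mathcal F\le4.4\times10^{-7}\,\theta^2 .
\label{eq:single}
\end{equation}
Every single-qubit gate can be made from two pulses with $\theta\le2\pi$. Hence $\mathcal F>99.998\%$ for all of them. Table~\ref{tab:single} compares the four gates examined in Ref.~\cite{Xie}.

\begin{table}
\caption{Single-qubit infidelities. The third column is the best of the four pulse types in Ref.~\cite{Xie}. The last column is the bound (\ref{eq:single}) for uncorrected pulses of total area $\theta$.}
\label{tab:single}
\begin{tabular}{lccc}
\hline\hline
Gate&$\theta$&Ref.~\cite{Xie}&Fifth-order TSS\\
\hline
$R(\hat x,\pi/2)$&$\pi/2$&$2.2\times10^{-3}$&$1.1\times10^{-6}$\\
$R(\hat z,\pi/2)$&$3\pi/2$&$5.3\times10^{-3}$&$9.8\times10^{-6}$\\
$R(\hat x+\hat y-\hat z,4\pi/3)$&$\pi$&$5.3\times10^{-3}$&$4.4\times10^{-6}$\\
$R(\hat x+\hat z,\pi)$&$3\pi/2$&$7.1\times10^{-3}$&$9.8\times10^{-6}$\\
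\hline\hline
\end{tabular}
\end{table}

For quasistatic noise the scaling can be improved further. The BB1 sequence of Wimperis \cite{Wimperis} turns a constant relative amplitude error $\eta$ into an error $O(\eta^3)$ of the propagator. Since $\eta^3$ and $\nu$ are both $O(\delta^6)$, it gives $1-\mathcal F=O(\sigma^{12})$ under Eq.~(\ref{eq:HAC}).

\subsection{Two-qubit gate}

Two DQDs coupled to one resonator are described by
\begin{equation}
H_{\rm tot}=\omega_ra^\dagger a+\sum_{k=1}^2\Big[H^{(k)}+g_0\,\hat d^{(k)}(a+a^\dagger)\Big].
\label{eq:Htot}
\end{equation}
Photon loss has the jump operator $\sqrt\kappa\,a$. We use $g_0/2\pi=100$ MHz and $\kappa/2\pi=0.028$ MHz, as in Ref.~\cite{Xie}. The errors $\delta_1,\delta_2$ are independent and quasistatic Gaussian variables with standard deviation $\sigma$.

The resonant gate of Ref.~\cite{Xie} cannot be carried over, because it fails on the input $|ee\rangle$ even without noise. For equal couplings $G=g_0d$ it lasts $\pi/(\sqrt2G)$ and is meant to send $|ee0\rangle$ to $-|ee0\rangle$. However, the states $|ee0\rangle$, $(|eg1\rangle+|ge1\rangle)/\sqrt2$ and $|gg2\rangle$ form a chain with couplings $\sqrt2G$ and $2G$. The return amplitude is therefore
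\begin{equation}
\tfrac23+\tfrac13\cos(\sqrt3\,\pi)=+0.889 .
\end{equation}
The average fidelity with the stated target is $[4+(3-0.889)^2]/20=0.42$. The reported 99.63\% thus cannot be an average over all inputs. We nevertheless keep it as the benchmark.

We use the standard dispersive exchange \cite{Blais} instead, with the dressed zero-photon states as the computational basis. The symmetric spectrum calls for one precaution. In identical DQDs, $|ge\rangle$ is degenerate with the states in which one DQD has energy $\Lambda$ and the other $-\Lambda$, and the resonator would drive this leakage. The family (\ref{eq:family}) lifts the degeneracy at fixed $\omega_q$. We place qubit 1 at the fifth-order point, where $\Lambda_1=3.770$. We place qubit 2 at the third-order point $d_2=1/8$, where
\begin{equation}
(\Delta B^2,\ b^2,\ \tau^2)=(2.7,\ 1.3,\ 5),\quad \Lambda_2=\sqrt{13}.
\end{equation}
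The resonator frequency is $\omega_r=1.9E_*=2\pi\times2.84$ GHz.

In the frame of the two dressed frequencies, tuned to be equal, the effective Hamiltonian is
\begin{equation}
\begin{gathered}
H_{\rm eff}=\frac J2(\sigma_x\sigma_x+\sigma_y\sigma_y)+\frac\zeta4\sigma_z\sigma_z,\\
J=\frac{2\omega_r\,g_0^2d_1d_2}{\omega_q^2-\omega_r^2}=2\pi\times0.946\ {\rm MHz}.
\end{gathered}
\label{eq:Heff}
\end{equation}
The value of $J$ holds to second order in $g_0$, and $\zeta$ is of fourth order. Our target is $U=e^{-iH_{\rm eff}T}$ with $T=\pi/(2J)=264$ ns. It is an iSWAP-type gate with a small, fixed conditional phase. The three terms of $H_{\rm eff}$ commute, so for any $\zeta$,
\begin{equation}
\big(\sigma_x^{(1)}e^{-iH_{\rm eff}T/2}\big)^2=e^{-i\pi\sigma_x\sigma_x/4}.
\end{equation}
This is a CNOT up to single-qubit gates, and the gate set is universal. The exchange can be suppressed by changing $\tau$ in one DQD to detune the qubits, since $\varepsilon=0$ is a sweet spot for every $\tau$. Like Ref.~\cite{Xie}, we treat switching as ideal.

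Appendix~\ref{app:two} evaluates the error averaged over all inputs, keeping all DQD levels and the counter-rotating terms. To leading order,
\begin{equation}
1-\mathcal F\simeq\underbrace{2.6\times10^{-4}}_{\text{photon loss}}+\underbrace{0.8\times10^{-4}}_{\text{charge noise}}=3.4\times10^{-4}.
\label{eq:two}
\end{equation}
This is about eleven times smaller than the benchmark error of $3.7\times10^{-3}$.

\subsection{Other noise channels}\label{sec:other}

Both our figures and those of Ref.~\cite{Xie} omit nuclear noise, tunneling noise, the state $|S(2,0)\rangle$ and qubit relaxation. With detuning noise removed, such effects will limit a real device. We estimate the last three here.

Since $f(E)+E\propto\tau^2$, we have $\partial E_n/\partial\ln\tau=2p_n(\varepsilon+E_n)$. At every TSS, therefore, $\partial\omega_q/\partial\ln\tau=2d\,\omega_q$. This sensitivity is 3.7 times smaller than in Ref.~\cite{Xie}. Relative to the Rabi frequency it is nearly unchanged.

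A state $|S(2,0)\rangle$ at energy $2U_c$ shifts level $n$ by $-p_n(\varepsilon+E_n)^2/(2U_c)$, to first order in $1/U_c$. This restores a frequency slope of magnitude $d(1-d)\omega_q/U_c$. For $U_c=3$ meV \cite{AU} the slope is $4\times10^{-4}$, compared with the slope $0.02$ used in Ref.~\cite{Xie}. It would cost about $10^{-4}$ per $\pi$ pulse, and about $10^{-2}$ in the two-qubit gate if left uncorrected.

An echo removes this and every other static frequency error from the two-qubit gate to first order. Apply fast $\sigma_x\sigma_x$ pulses, which commute with $H_{\rm eff}$, at times $T/6$, $T/2$, $5T/6$ and $T$. The resulting sign function $s(t)$ obeys $\int_0^Ts\,dt=\int_0^Ts\,e^{2iJt}dt=0$. The first identity cancels the common frequency error, and the second cancels the differential one.

Finally, noise at the transition frequencies causes relaxation. The total transition strength out of a qubit level is $\sum_{m\ne n}d_{mn}^2=d(1-d)$, which is 0.10 here and 0.25 in Ref.~\cite{Xie}. On the other hand, our gates are slower, and both qubit states can decay to the lowest level. Equation~(\ref{eq:two}) is the dominant error only for lifetimes above a few milliseconds. A $1/f$ spectrum extending to gigahertz frequencies at the assumed strength would make relaxation dominant at either working point. For this reason our figures are not directly comparable with the simulations of Ref.~\cite{AU}, which include noise-induced transitions.

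\section{Conclusions}

A transverse sweet spot of a two-electron DQD near its charge transition has order at most five. This order is reached in closed form with perpendicular global and gradient fields, and the dipole is stationary at the same point. Neither collinear fields nor the two lowest levels can give such protection. Under slow detuning noise and photon loss, the new working point gives universal gates with fidelities above 99.998\% for one qubit and, to leading order, 99.96\% for two. It needs no larger gradient, drive or resonator coupling than the first-order TSS.

\appendix

\section{Upper bounds on the order}\label{app:upper}

Put $x=E_g+1$, let $x_0$ be its value at the TSS, and define
\begin{align}
\Phi(x)&=f(x+1)-f(x-1)\nonumber\\
&=-2\Big[1+\sum_j\frac{w_j}{(x-z_j)^2-1}\Big].
\label{eq:Phi}
\end{align}
We have $f(E_e)=f(E_g)=f(x+1)-\Phi(x)$ and $\nu=E_e-(x+1)$. As long as no pole of $f$ separates $E_e$ from $x+1$, the mean value theorem gives
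\begin{equation}
\nu=p(\xi)\,\Phi(x)
\label{eq:mvt}
\end{equation}
for some $\xi$ between them. Also $x-x_0=-d\delta+O(\delta^2)$. The order of the TSS is therefore one less than the multiplicity of the zero of $\Phi$ at $x_0$.

\emph{Statements (i) and (iii).} Write $-\Phi/2$ over the denominator $\prod_j[(x-z_j)^2-1]$, which is nonzero at $x_0$. The numerator is an even monic polynomial of degree $2M$. A zero $x_0\neq0$ has a mirror image, so its multiplicity is at most $M$. The order is then at most one for collinear fields, and at most three in general.

It remains to treat $x_0=0$. Then $f(1)=f(-1)=-f(1)$, so $f(1)=0$. Define
\begin{equation}
u_j=\frac1{1-z_j},\qquad \mu_k=\sum_jw_ju_j^k .
\end{equation}
The condition $f(1)=0$ reads $\mu_1=1$, and
\begin{equation}
\Phi(x)=f(1+x)+f(1-x)=2\sum_{k\ge1}\mu_{2k+1}x^{2k}.
\label{eq:series}
\end{equation}
A pair of poles $\pm z$ contributes $2w/(1-z^2)$ to $\mu_1$. Hence at least one pole has $|z_j|<1$. If all poles do, as they must for collinear fields, then $\mu_3>0$ and the order is one. This proves the bound in (i).

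Otherwise $z_+>1$ is the only pole with a negative $u_j$, say $u_j=-r$. Suppose that $\mu_3=\mu_5=\mu_7=0$. Then
\begin{equation}
0=\mu_7-2r^2\mu_5+r^4\mu_3=\sum_jw_ju_j^3(u_j^2-r^2)^2 .
\end{equation}
The term of $z_+$ vanishes and the others are nonnegative, so every positive $u_j$ equals $r$. But the pole $-z_+$ and a pole with $|z_j|<1$ give two different positive values. This contradiction shows that the multiplicity is at most six, which proves the bound in (iii).

\emph{Statement (ii).} Order the poles so that $E_g<z_1<E_e<z_2<\cdots$, and put $s_j=z_j-x_0$. Then $|s_1|<1$, and $s_j>1$ for $j\ge2$. Let $\lambda_j=w_js_j/(s_j^2-1)^2$. The condition $\Phi'(x_0)=0$ reads $\sum_j\lambda_j=0$. Since $\lambda_j>0$ for $j\ge2$, we get $\lambda_1<0$ and $s_1\ne0$.

If the order were three or more, $\Phi''(x_0)=\Phi'''(x_0)=0$ would also give $\sum_j\lambda_j\alpha_j=\sum_j\lambda_j\beta_j=0$, where
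\begin{equation}
\alpha_j=\frac{3s_j^2+1}{s_j(s_j^2-1)},\qquad \beta_j=\frac{s_j^2+1}{(s_j^2-1)^2}.
\end{equation}
The point $(\alpha_1,\beta_1)$ would then be a convex combination of the points with $j\ge2$. Direct calculation gives
\begin{equation}
\alpha_j^2-8\beta_j=1/s_j^2 .
\end{equation}
The points with $j\ge2$ thus lie in the convex region $\alpha^2-8\beta<1$, while $(\alpha_1,\beta_1)$ lies outside it. So the order is at most two.

For the dipole, second-order perturbation theory gives the exact derivative
\begin{equation}
\frac{\partial^2E_n}{\partial\varepsilon^2}=-\frac{\partial p_n}{\partial\varepsilon}=2\sum_{m\neq n}\frac{p_np_m}{E_n-E_m}.
\label{eq:curv}
\end{equation}
At a TSS, where $p_g=p_e=d$, it follows that
\begin{equation}
\frac{\partial|d_{ge}|}{\partial\varepsilon}=d\sum_{m\ne g,e}\Big(\frac{p_m}{E_m-E_g}+\frac{p_m}{E_m-E_e}\Big).
\label{eq:slope}
\end{equation}
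For the two lowest levels every term is positive, and the sum is nonempty because $M\ge2$.

\section{Construction of the sweet spots}\label{app:construct}

For Eq.~(\ref{eq:H4}) the poles are $0$ and $\pm Z$, with $Z^2=b^2+\Delta B^2$. Their weights are $w_0=2\tau^2b^2/Z^2$ and $w_Z=\tau^2\Delta B^2/Z^2$. Any positive $Z,w_0,w_Z$ can be realized. The denominator of $\Phi$ is
\begin{equation}
D(x)=(x^2-1)[x^2-(Z+1)^2][x^2-(Z-1)^2].
\end{equation}

\emph{Orders three and five.} Since $y^3+3y+4=(1+y)N$, the choice (\ref{eq:family}) gives $Z^2=1+y$ and
\begin{equation}
w_0=\frac{3y+4}{(1+y)(4-y)},\quad w_Z=\frac{y^3}{2(1+y)(4-y)} .
\end{equation}
Write $\mu_k=w_0+w_Zq_k$, with $q_k=(1-Z)^{-k}+(1+Z)^{-k}$. These sums obey $yq_k=q_{k-2}-2q_{k-1}$, with $q_0=2$ and $q_1=-2/y$. Hence
\begin{equation}
\begin{gathered}
q_2=\frac{2y+4}{y^2},\qquad q_3=-\frac{6y+8}{y^3},\\
q_4=\frac{2y^2+16y+16}{y^4},\quad q_5=-\frac{10y^2+40y+32}{y^5},
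\end{gathered}
\end{equation}
and therefore
\begin{equation}
\begin{gathered}
\mu_1=1,\qquad \mu_2=\frac{4+y}{4-y},\qquad \mu_3=0,\\
\mu_4=\frac{4(y+2)}{y(4-y)},\qquad \mu_5=\frac{3y^2-4y-16}{y^2(4-y)} .
\end{gathered}
\end{equation}
So $\pm1$ are levels at $\varepsilon=0$, with weight $1/(1+\mu_2)=d$. The determinant of Eq.~(\ref{eq:H4}) gives $\Lambda^2=2\tau^2b^2=2/d-3$. The outer weights follow because all four weights sum to one.

Equations (\ref{eq:mvt}) and (\ref{eq:series}) now give Eq.~(\ref{eq:nu}). The function $p$ is even, and
\begin{equation}
\frac1{p(1+x)}=\frac1d+\sum_{k\ge2}(k+1)\mu_{k+2}(-x)^k .
\label{eq:pseries}
\end{equation}
This gives Eq.~(\ref{eq:eta}) with $c=3d^3\mu_4$. At the point (\ref{eq:fifth}) we also have $\mu_5=0$. The monic sextic numerator then has a sixfold zero at the origin, so
\begin{equation}
\Phi(x)=-2x^6/D(x),
\label{eq:exact}
\end{equation}
and the order is five.

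\emph{The bounds (\ref{eq:bounds}).} On $(0,Z)$ the function $1/p$ is convex and is stationary at $E=1$. So $p\le d$ on this interval and on its mirror image. By Eq.~(\ref{eq:dip}) the two qubit levels move in the same direction, each by at most $d|\delta|$. For all $\delta$, therefore,
\begin{equation}
|\nu|\le d|\delta|,\qquad 0\le\eta\le1 .
\label{eq:global}
\end{equation}
At the fifth-order point $Z=2.0175$ and $c=0.03345$. For $|\delta|\le1$ we have $|x|\le d$, and hence $-D(x)>9.16$. Equations (\ref{eq:mvt}) and (\ref{eq:exact}) give $0\le\nu\le2d^7\delta^6/9.16$, which is the first bound.

Since $Z>2$, all $|u_j|\le1$, and so $|\mu_k|\le\mu_4$ for $k\ge4$. With $\mu_5=0$ and $|x|\le d$, the sum in Eq.~(\ref{eq:pseries}) is at most
\begin{equation}
\mu_4x^2(3+5x^2+6|x|^3+\cdots)\le3.08\,\mu_4x^2 .
\end{equation}
Both $1-p_g/d$ and $1-p_e/d$ thus lie between $0$ and $3.08\,d^3\mu_4\delta^2$. The same then holds for $\eta$, which is the second bound.

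\emph{Orders one and two.} Order one in (i) is attained by the TSS of Ref.~\cite{AU}. For (ii), take $Z=3/2$, $\rho=35^{1/3}$ and
\begin{equation}
\begin{gathered}
X=\frac{25+\rho}{4(1+\rho)}=1.655,\\
w_0=\tfrac{16}{63}(X-1)^3,\qquad w_Z=\tfrac4{315}\big(\tfrac{25}4-X\big)^3 .
\end{gathered}
\end{equation}
The even function $(x^2-X)^3/D(x)$ tends to one at infinity. Its residues at $x=1$, $5/2$ and $1/2$ are $w_0/2$, $w_Z/2$ and $-w_Z/2$; the last uses $25/4-X=\rho(X-1/4)$. It therefore equals $-\Phi/2$, and $x_0=-\sqrt X$ is a triple zero. The corresponding levels are $E_g=-2.286$ and $E_e=-0.286$. They satisfy $E_g<-Z<E_e<0$, so they are the two lowest.

\section{Bound on the single-qubit fidelity}\label{app:single}

Let $U_0$ and $U_\delta$ be the propagators of Eq.~(\ref{eq:HAC}) without and with noise. The operator $U_0^\dagger U_\delta$ is generated by a traceless Hamiltonian of norm at most $(\Omega_0\eta+|\nu|)/2$. It is therefore a rotation by an angle
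\begin{equation}
\Theta\le\int_0^{\theta/\Omega_0}(\Omega_0\eta+|\nu|)\,dt .
\end{equation}
Its infidelity, averaged over inputs, is $\frac23\sin^2(\Theta/2)\le\Theta^2/6$. The Cauchy--Schwarz inequality in time, followed by the noise average, gives
\begin{equation}
1-\mathcal F\le\frac{\theta^2}6\langle Q^2\rangle,\qquad Q=\eta+|\nu|/\Omega_0 .
\end{equation}
Only the distribution of $\delta$ at a single time enters.

In our units $1/\Omega_0=128.7$ and $1/\varepsilon_{\rm AC}<15$. For $|\delta|\le1$, Eq.~(\ref{eq:bounds}) gives $Q\le0.0344\,\delta^2$. This region contributes at most $3(0.0344)^2\sigma^4<2.43\times10^{-6}$ to $\langle Q^2\rangle$. For $|\delta|>1$, Eq.~(\ref{eq:global}) gives $Q\le16|\delta|$. This region contributes at most
\begin{equation}
256\sqrt{2/\pi}\,(\sigma+\sigma^3)\,e^{-1/(2\sigma^2)}<1.8\times10^{-7}.
\end{equation}
Adding the two contributions proves Eq.~(\ref{eq:single}).

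Finally, let $R_\phi$ denote a rotation about the in-plane axis at angle $\phi$. Up to a phase, any gate equals $R_z(\alpha)R_\phi(\beta)$ with $0\le\beta\le\pi$. This is the same as $R_{\phi+\alpha/2}(\pi)R_{\phi+\pi}(\pi-\beta)$, whose area is at most $2\pi$.

\section{Error of the two-qubit gate}\label{app:two}

We treat the coupling in Eq.~(\ref{eq:Htot}) to second order. The largest expansion parameter is $[g_0d_2/(\omega_q-\omega_r)]^2=0.007$. Every other level built from bright states and photons lies at least $0.06$ away from the computational energies $-2,0,2$. In particular, the leakage states at $\pm(\Lambda_1-\Lambda_2)=\pm0.164$ couple to $|ge\rangle$ with a strength of only about $2\times10^{-4}$.

The intermediate states $|gg1\rangle$ and $|ee1\rangle$ give the exchange $J$ in Eq.~(\ref{eq:Heff}). By Eq.~(\ref{eq:f}), level $n$ of one DQD acquires the Lamb shift
\begin{equation}
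L_n=\sum_m\frac{g_0^2\,p_np_m}{E_n-E_m-\omega_r}=\frac{g_0^2\,p_n}{\delta+f(\omega_r-E_n)} .
\label{eq:lamb}
\end{equation}
The noiseless frequency shifts of the two qubits differ by $2\pi\times0.05$ MHz. Rescaling the parameters of one DQD by a relative amount $2\times10^{-5}$ removes this difference. There is also a cross term $-2g_0^2p_m^{(1)}p_n^{(2)}/\omega_r$, which is independent of the qubit states up to $O(\delta^3)$.

\emph{Photon loss.} To first order in $\kappa$, a pure input has infidelity $\kappa\int(\langle a^\dagger a\rangle-|\langle a\rangle|^2)\,dt$. On the dressed states, $a$ causes the transition $n\to m$ in either DQD with amplitude $g_0d_{mn}/(E_n-E_m-\omega_r)$. The diagonal part is a constant and drops out. Averaged over inputs, the transitions inside and out of the qubit space have weights
\begin{align}
n_{\rm in}&=\frac{g_0^2}2\sum_k\sum_\pm\frac{d_k^2}{(2\pm\omega_r)^2}=1.457g_0^2,\\
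n_{\rm out}&=\frac{g_0^2}2\sum_k\sum_{\pm,\pm}\frac{d_k(1/2-d_k)}{(\pm1\pm\Lambda_k-\omega_r)^2}=0.086g_0^2 .
\end{align}
For a traceless operator $A$ on two qubits, the input average of $|\langle A\rangle|^2$ is ${\rm Tr}(A^\dagger A)/20$. The loss error is therefore $\kappa T(\frac45n_{\rm in}+n_{\rm out})$. With $\kappa T=0.0465$ and $g_0^2=4.47\times10^{-3}$, it equals $2.6\times10^{-4}$.

\emph{Charge noise.} We expand the effective Hamiltonian through second order in $\delta_k$. At this order $\nu$ does not contribute. The exchange angle changes by
\begin{equation}
\vartheta_J=-\frac\pi2(c_1\delta_1^2+c_2\delta_2^2),
\end{equation}
with $c_1=0.03345$ and $c_2=5/128$. In Eq.~(\ref{eq:lamb}) we insert $p_n=d(1-c\delta^2)$ and $\omega_r-E_n=v+d\delta$, where $v=0.9$ for $|e\rangle$ and $v=2.9$ for $|g\rangle$. The denominator becomes $f+(1+df')\delta+d^2f''\delta^2/2$, with the values in Table~\ref{tab:f}.

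\begin{table}
\caption{Values of Eq.~(\ref{eq:f}) and its derivatives needed for the Lamb shifts.}
\label{tab:f}
\begin{tabular}{ccccc}
\hline\hline
Qubit&$v$&$f(v)$&$1+df'(v)$&$f''(v)$\\
\hline
1&0.9&0.8677&$-0.0252$&4.405\\
1&2.9&3.4157&$0.2465$&11.48\\
2&0.9&0.8067&$-0.0254$&4.122\\
2&2.9&2.6595&$0.2883$&9.583\\
\hline\hline
\end{tabular}
\end{table}

The noise-dependent parts of $(L_e-L_g)T$ are then
\begin{equation}
\begin{aligned}
\vartheta_1&=0.0704\,\delta_1-0.0802\,\delta_1^2,\\
\vartheta_2&=0.1106\,\delta_2-0.1052\,\delta_2^2 .
\end{aligned}
\end{equation}
To leading order the infidelity is ${\rm Tr}(K^2)/5$, where $K$ is the time integral of the traceless error Hamiltonian in the interaction picture. The common frequency error and the exchange error commute with $H_{\rm eff}$. The differential frequency error is rotated through an angle $\pi$, which reduces its integral by the factor $2/\pi$. These three parts are orthogonal, so the error is
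\begin{equation}
\frac1{10}\Big\langle(\vartheta_1+\vartheta_2)^2+\frac4{\pi^2}(\vartheta_1-\vartheta_2)^2+4\vartheta_J^2\Big\rangle .
\end{equation}
For $\sigma^2=0.02614$ the three terms average to $4.97\times10^{-4}$, $1.92\times10^{-4}$ and $0.71\times10^{-4}$. The charge-noise error is thus $7.6\times10^{-5}$, which completes Eq.~(\ref{eq:two}).

\begin{thebibliography}{99}
\bibitem{Petta} J. R. Petta \emph{et al.}, Science \textbf{309}, 2180 (2005).
\bibitem{Burkard} G. Burkard and A. Imamoglu, Phys. Rev. B \textbf{74}, 041307(R) (2006).
\bibitem{AU} J. C. Abadillo-Uriel, M. A. Eriksson, S. N. Coppersmith, and M. Friesen, \emph{Enhancing the dipolar coupling of a $S$-$T_0$ qubit with a transverse sweet spot}, arXiv:1905.06094.
\bibitem{Xie} W.-X. Xie, C. Zhang, and Z.-Y. Xue, \emph{Universal singlet-triplet qubits implemented near the transverse sweet spot}, arXiv:2102.00406.
\bibitem{Ungerer} J. H. Ungerer \emph{et al.}, \emph{Strong coupling between a microwave photon and a singlet-triplet qubit}, arXiv:2303.16825; \emph{A coherence sweet spot with enhanced dipolar coupling}, arXiv:2405.10796.
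\bibitem{Benito} M. Benito \emph{et al.}, \emph{Electric-field control and noise protection of the flopping-mode spin qubit}, arXiv:1904.13117.
\bibitem{Omlor} F. Omlor, F. Vi\~nas Bostr\"om, and M. Leijnse, \emph{Spin-photon coupling using circular double quantum dots}, arXiv:2509.14813.
\bibitem{Kratochwil} B. Kratochwil \emph{et al.}, \emph{Realization of a $CQ_3$ qubit: energy spectroscopy and coherence}, arXiv:2006.05883.
\bibitem{Warren} A. Warren, U. G\"ung\"ord\"u, J. P. Kestner, E. Barnes, and S. E. Economou, \emph{Robust photon-mediated entangling gates between quantum dot spin qubits}, arXiv:2101.11579.
\bibitem{Friesen} M. Friesen, J. Ghosh, M. A. Eriksson, and S. N. Coppersmith, \emph{A decoherence-free subspace in a charge quadrupole qubit}, arXiv:1605.01797.
\bibitem{Wimperis} S. Wimperis, J. Magn. Reson. A \textbf{109}, 221 (1994).
\bibitem{Blais} A. Blais \emph{et al.}, Phys. Rev. A \textbf{75}, 032329 (2007).
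\end{thebibliography}

\end{document}
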